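\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Ulam Stability without Bounded Generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Ulam asked when an approximate solution of a functional equation has to lie near an exact one \cite[Ch.~VI]{Ul}. We consider this question for unitary representations and the operator norm. A \emph{$\delta$-representation} of a group $\Gamma$ on a Hilbert space $\cH$ is a map $\pi:\Gamma\to U(\cH)$ with $\pi(1)=I$ and
\[
\|\pi(gh)-\pi(g)\pi(h)\|\le\delta\qquad\text{for all }g,h\in\Gamma .
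\]
Let $F_\Gamma(\delta)$ be the supremum, over all such $\pi$, of the uniform distance from $\pi$ to the unitary representations on the same space. Define $F^{fd}_\Gamma(\delta)$ in the same way with $\dim\cH<\infty$. Following Burger, Ozawa and Thom \cite{BOT}, one calls $\Gamma$ \emph{strongly Ulam stable} if $F_\Gamma(\delta)\to0$ as $\delta\to0$, and \emph{Ulam stable} if $F_\Gamma^{fd}(\delta)\to0$. The subject starts with the following result.

\begin{theorem}[Kazhdan \cite{Ka}]\label{kazhdan}
For $\delta<1/200$, every $\delta$-representation of an amenable group is uniformly within $2\delta$ of a unitary representation.
\end{theorem}

We give short proofs, with better constants, of the two theorems of \cite{BOT} which separate the two notions. The first is \cite[Thm.~1.2]{BOT}, where the lower bound is $\sqrt3/16$.

\begin{theorem}\label{free}
A group $\Gamma$ with a free subgroup of rank two satisfies $F_\Gamma(\delta)\ge\sqrt2$ for every $\delta>0$.
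\end{theorem}

A much longer construction has recently shown that no countable non-amenable group is strongly Ulam stable \cite{OAI}. Our main concern is the positive result \cite[Thms.~1.3 and 5.1]{BOT}.

\begin{theorem}\label{main}
Let $A$ be a localization of the ring of integers, or of any order, of a number field $K$, and let $n\ge3$. Then $\Gamma=SL(n,A)$ is Ulam stable. More precisely, $F^{fd}_\Gamma(\delta)\le11\delta$ for all $\delta$ below a positive constant depending only on $n$ and $[K:\mathbb Q]$.
\end{theorem}

As in \cite{BOT}, we find a normal subgroup of finite index on which $\pi$ is almost trivial and apply Kazhdan's theorem to the quotient. There the subgroup comes from a theorem of Carter, Keller and Paige \cite{Mo}: the conjugates of the elementary matrices of level $q$ boundedly generate a subgroup of finite index, uniformly in $q$. Its proof bounds the order of the universal Mennicke group and then uses the compactness theorem of first-order logic. Gamm's extension to $SL_2$ \cite{Ga} also relies on bounded generation. The asymptotic cohomology of \cite{GLMR} reaches many other lattices, but it is a substantial theory, and its hypotheses exclude $SL(3,\mathbb R)$.

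Our observation is that bounded generation can be replaced by \emph{bounded exponent}. Suppose that $\pi(g^e)$ is near $I$ for all $g$ in a congruence subgroup, with $e$ fixed. Then the numbers $\|\pi(g)-I\|$ have a gap. The elements below the gap form a subgroup, and its index is finite because the unitary group is compact. The exponent $e$ is obtained directly from two matrix identities and the choice of one prime. The level is simply $q=(\dim\pi)!$, by a determinant argument which replaces the use of Johnson's rigidity theorem in \cite{BOT}. The only results we quote are Theorem~\ref{kazhdan} and Dirichlet's theorem on primes in progressions in number fields.

\section{Almost representations: notation and a lemma}

For a $\delta$-representation $\pi$ of $\Gamma$ put $\ell(g)=\|\pi(g)-I\|$. The definition gives
\begin{align}
\ell(gh)&\le\ell(g)+\ell(h)+\delta,\label{prod}\\
\ell(g^{-1}h)&\le\|\pi(g)-\pi(h)\|+\delta,\label{quot}\\
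\ell(hgh^{-1})&\le\ell(g)+2\delta.\label{conj}
\end{align}
For the last inequality, compare $\pi(hgh^{-1})\pi(h)$ and $\pi(h)\pi(g)$ with $\pi(hg)$.

The next lemma is an approximate version of the familiar fact, a case of Burnside's theorem, that a subgroup of $U(k)$ of finite exponent is discrete and hence finite.

\begin{lemma}\label{gap}
Let $\pi:\Gamma\to U(k)$ be a $\delta$-representation with $\delta<1/800$, and let $\Lambda\lhd\Gamma$ have finite index. Suppose that an integer $e\ge2$ and a number $C\ge0$ satisfy
\[
(4C+5)e\delta\le1\qquad\text{and}\qquad \ell(g^e)\le Ce\delta\quad\text{for all }g\in\Lambda .
\]
Then $\pi$ is uniformly within $11\delta$ of a unitary representation with finite image.
\end{lemma}

\begin{proof}
Put $N=\{g\in\Lambda:\ell(g)\le1/e\}$. If $g\in N$ and $u=\pi(g)$, then $I+u+\dots+u^{e-1}$ is within $e/2$ of $eI$. Multiplying by $u-I$, we get
\[
\frac e2\,\ell(g)\le\|u^e-I\|\le\ell(g^e)+e\delta\le(C+1)e\delta .
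\]
Thus $\ell\le2(C+1)\delta$ on $N$. By \eqref{quot} and \eqref{conj}, $N$ is therefore a normal subgroup of $\Gamma$. Cover $U(k)$ by finitely many sets of diameter at most $1/(2e)$. By \eqref{quot}, elements of $\Lambda$ which are mapped into the same set lie in the same coset of $N$. Hence $\Gamma/N$ is finite.

Let $\sigma=\sup_N\ell\le1/2$. For $g\in N$ we have $\frac32\ell(g)\le\|\pi(g)^2-I\|\le\sigma+\delta$, so $\sigma\le2\delta$. Consequently $\pi$ varies by at most $3\delta$ on each coset of $N$. Its values on a transversal containing $1$ then define a $4\delta$-representation of $\Gamma/N$. By Theorem~\ref{kazhdan} this is within $8\delta$ of a representation, whose lift to $\Gamma$ is within $11\delta$ of $\pi$.
\end{proof}

\section{Groups with free subgroups}

As in \cite{BOT}, we induce an almost character from the free subgroup; ours comes from one of Rolli's quasimorphisms \cite{Ro}. Instead of correcting an almost invariant projection, we test the induced map on one vector. This section is independent of the others.

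\begin{proof}[Proof of Theorem~\ref{free}]
Let $a,b$ freely generate $\mathbb F<\Gamma$. For a reduced word $w$, let $\phi(w)$ be the sum of the signs of the exponents of its syllables $a^j$. When two reduced words are multiplied, syllables cancel in inverse pairs, after which at most one pair merges. So $|\phi(vw)-\phi(v)-\phi(w)|\le1$. Choose $\omega\in U(1)$ with $0<|\omega-1|\le\delta$. Then $\chi=\omega^\phi$ is a $\delta$-representation of $\mathbb F$.

Take a section $s:\Gamma/\mathbb F\to\Gamma$ with $s(\mathbb F)=1$ and put $c(g,x)=s(gx)^{-1}gs(x)\in\mathbb F$. On the standard basis of $\ell^2(\Gamma/\mathbb F)$ define
\[
\pi(g)\xi_x=\chi(c(g,x))\,\xi_{gx}.
\]
Since $c(gh,x)=c(g,hx)c(h,x)$, this is a $\delta$-representation of $\Gamma$. The vector $\xi=\xi_{\mathbb F}$ satisfies $\pi(w)\xi=\chi(w)\xi$ for $w\in\mathbb F$.

Given any unitary representation $\nu$ of $\Gamma$ on this space, set
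\[
T=\tfrac13\bigl(I+\bar\omega\,\nu(a)+\bar\omega\,\nu(a)^2\bigr)\nu(b).
\]
As $\omega\ne1$, the numbers $1,\bar\omega z,\bar\omega z^2$ are never all equal. Hence
\[
\|T\|\le\max_{|z|=1}\tfrac13|1+\bar\omega z+\bar\omega z^2|<1 .
\]
Now $T^m$ is the average of $\overline{\chi(w)}\nu(w)$ over the words $w=a^{j_1}b\cdots a^{j_m}b$ with $j_i\in\{0,1,2\}$. The average of $\|\nu(w)\xi-\pi(w)\xi\|^2$ over these words is therefore $2-2\operatorname{Re}\langle T^m\xi,\xi\rangle$, which tends to $2$.
\end{proof}

\section{Stability for special linear groups over number rings}

Let $K$ be a number field of degree $r$ with ring of integers $\cO$. Let $B\subset\cO$ be an order, $S\subset B\setminus\{0\}$ a multiplicatively closed set, and $A=B_S$. Fix $n\ge3$ and put
\[
\Gamma=SL(n,A),\qquad e=2(4^r-1)(9^r-1)\ge48 .
\]
We prove Theorem~\ref{main} in the following form.

\begin{theorem}\label{precise}
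If $\delta\le1/(50n^2e)$, every finite dimensional $\delta$-representation of $\Gamma$ is uniformly within $11\delta$ of a unitary representation with finite image. In particular, $F_\Gamma^{fd}(\delta)\le100n^2e\,\delta$ for all $\delta\ge0$.
\end{theorem}

We write $E_{ij}(t)$ for the elementary matrices and $[x,y]=xyx^{-1}y^{-1}$. For $j\le n$ we embed $GL(j,A)$ in the upper left corner of $GL(n,A)$. Fix an integer $q\ge1$, and let $\Gamma_j(q)$ be the group of matrices in $SL(j,A)$ congruent to $I$ modulo $qA$.

Let $X$ be the set of $\Gamma$-conjugates of the matrices $E_{13}(t)$ with $t\in qA$. These matrices commute with $\operatorname{diag}(1,u,1)$ for $u\in A^\times$, so $X$ is invariant under conjugation by $GL(n,A)$. In particular it contains every $E_{ij}(t)$ with $t\in qA$. Denote by $|g|\le\infty$ the least number of elements of $X$ with product $g$. This length is subadditive, and it is invariant under inversion, transposition and conjugation by $GL(n,A)$.

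\begin{proposition}\label{exponent}
For every $q\ge1$ and every $g\in\Gamma_n(q)$ we have $|g^e|\le2n^2e$.
\end{proposition}

Apart from the constants, this is a weak consequence of the results in \cite{Mo}. Our direct proof uses classical ideas. The reduction to $SL_2$ is Bass's \cite{Ba}. The use of Dirichlet's theorem to obtain two almost coprime exponents goes back to Mennicke \cite{Me}, Bass, Milnor and Serre \cite{BMS}, and Carter and Keller \cite{CK}. The first lemma is a level $q$ version of Carter and Keller's power lemma. In it, \eqref{swap} is a form of Vaserstein's relation between $I+Y\Delta$ and $I+\Delta Y$ \cite{Va}; compare also Nica's ``swindle'' \cite{Ni}.

\begin{lemma}\label{power}
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_2(q)$ with $b\ne0$. If $m\ge1$ and $a^m\equiv1\pmod{bA}$, then $|g^{2m}|\le20$.
\end{lemma}

\begin{proof}
Write $b=qs$ and $d-a=qt$, and put
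\[
\Delta=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad
h=\Delta^{-1}g\Delta=\begin{pmatrix}a&q\\sc&d\end{pmatrix}\in\Gamma_2(q),\qquad
w=\begin{pmatrix}1&0\\t&-1\end{pmatrix}.
\]
We first show that $|h^{2m}|\le16$. Both $w$ and $wh$ have trace $0$ and determinant $-1$, so they are involutions and $whw^{-1}=h^{-1}$. Thus $h^{2m}=[h^m,W]$, where
\[
W=\begin{pmatrix}w&0\\0&-1\end{pmatrix}
=[E_{23}(t),E_{31}(1)]\,\bigl(E_{23}(1)E_{32}(-2)\bigr)^2 .
\]
If $x$ is one of these eight elementary factors, then $[h^m,x]$ has the block form $\left(\begin{smallmatrix}I&*\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}I&0\\ {*}&1\end{smallmatrix}\right)$, with both entries of $*$ in $qA$. So $|[h^m,x]|\le2$, and the identity $[z,xy]=[z,x]\cdot x[z,y]x^{-1}$ gives $|h^{2m}|\le16$.

Next, $h$ is upper triangular modulo $b$, so the first column of $h^{2m}-I$ is divisible by $b=qs$. Hence $h^{2m}=I+Y\Delta$ for a matrix $Y$ with entries in $qA$, and $g^{2m}=I+\Delta Y$. With $v=(1,0)^{\mathsf T}$ we have
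\begin{equation}\label{swap}
\begin{pmatrix}\Delta&v\\v^{\mathsf T}&0\end{pmatrix}
\begin{pmatrix}I+Y\Delta&Yv\\0&1\end{pmatrix}
=
\begin{pmatrix}I+\Delta Y&0\\v^{\mathsf T}Y&1\end{pmatrix}
\begin{pmatrix}\Delta&v\\v^{\mathsf T}&0\end{pmatrix}.
\end{equation}
The outer matrix has determinant $-1$, so the two inner matrices have the same length. They differ from $h^{2m}$ and $g^{2m}$, respectively, by two factors from $X$. Therefore $|g^{2m}|\le|h^{2m}|+4\le20$.
\end{proof}

We need two elementary facts about a non-zero ideal $J$ of $A$.
\begin{itemize}
\item[(a)] \emph{$A/J$ is finite and equals $B/(J\cap B)$.} Indeed, $B/(J\cap B)$ is a finite subring of $A/J$. The elements of $S$ are not zero divisors in it, so it contains their inverses.
\item[(b)] \emph{If $xA+yA+J=A$, then some $x+ty$ is a unit modulo $J$.} Among the finitely many maximal ideals containing $J$, take $t\equiv1$ modulo those which contain $x$, and $t\equiv0$ modulo the others.
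\end{itemize}
We also use Dirichlet's theorem in the following form \cite[Thm.~VII.13.2]{Ne}: \emph{if $\mathfrak m$ is a non-zero ideal of $\cO$ and $y\in\cO$ is a unit modulo $\mathfrak m$, then some $p\in y+\mathfrak m$ generates a maximal ideal of $\cO$.}

\begin{lemma}\label{prime}
Let $M$ be a positive multiple of $[\cO:B]$, and let $a,c_0\in A$ with $a\neq 0$. Suppose that $M$ and $c_0$ are units modulo $aA$. Then there are a non-zero $p\in c_0+aA$ and an integer $M'\ge1$ such that
\[
pA+MA=A,\qquad a^{M'}\equiv1\pmod{pA},\qquad \gcd(M,M')\text{ divides }e/2 .
\]
\end{lemma}

\begin{proof}
Choose an integer $x$ congruent to $2$ modulo the odd part of $M$ and to $3$ modulo its $2$-part. Then $x$ is prime to $M$, and $\gcd(M,x^{2r}-1)$ divides $(4^r-1)(9^r-1)=e/2$.

Let $\mathfrak a=aA\cap B$. By (a) we have $\mathfrak a+MB=B$, and there is $y\in B$ with $y\equiv c_0\pmod{aA}$ and $y\equiv x\pmod{MB}$. It is a unit modulo $\mathfrak a$ and modulo $MB$, so Dirichlet's theorem with $\mathfrak m=M^2\mathfrak a\cO$ provides a prime $p\in y+\mathfrak m$. Since $M\cO\subset B$, we have $\mathfrak m\subset M\mathfrak a$. Thus $p$ lies in $B$ and satisfies the same two congruences as $y$. In particular $M$ and $a$ are units modulo $pA$. Put
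\[
M'=|\cO/p\cO|^2-1=N_{K/\mathbb Q}(p)^2-1\equiv x^{2r}-1\pmod M .
\]
Then $\gcd(M,M')$ divides $e/2$. By (a), choose $z\in B$ congruent to $a$ modulo $pA$. As $\cO/p\cO$ is a field, $z^{M'+1}-z\in p\cO$, and so $Mz(z^{M'}-1)\in pB$. Cancelling the unit $Mz$ modulo $pA$ gives $a^{M'}\equiv1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exponent}]
Call multiplication of $g$ by an element of $X$, on either side, a \emph{move}. A move multiplies $g^e$ by $e$ elements of $X$, while conjugating $g$ does not change $|g^e|$. Since $e\ge40$, it suffices to reach a matrix with $|g^e|\le40$ by conjugations and fewer than $2n^2$ moves.

Suppose $g\in\Gamma_j(q)$ with $j\ge3$, and let $(qs_1,\dots,qs_{j-1},z)$ be its $j$-th row. One move adds any multiple of $z$ to one of the $s_i$. In at most two moves we can make the $s_i$ generate the unit ideal. This is automatic if $z=0$; otherwise make $s_1\ne0$, and then adjust $s_{j-1}$ using (b) with $J=(s_1,\dots,s_{j-2})$. Now write $1-z=\sum_iqs_it_i$ and put $x=\prod_{i<j}E_{ij}(t_i)$. The $(j,j)$ entry of $x^{-1}gx$ is $1$, and $2(j-1)$ further moves clear the rest of the $j$-th row and column. So we pass from $\Gamma_n(q)$ to $\Gamma_2(q)$ in at most $\sum_{j=3}^n2j=n^2+n-6$ moves.

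Let then $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_2(q)$. After at most one move, $b\ne0$. Put
\[
M=q\cdot[\cO:B]\cdot|(A/bA)^\times| .
\]
Passing to $E_{21}(-t)gE_{21}(t)$ replaces the first row by $(a+tb,b)$. By (b) we may thus assume $aA+MA=A$, and also $a\ne0$, after replacing $t$ by $t+M$ if necessary. Write $c=qc_0$ and take $p,M'$ from Lemma~\ref{prime}. One last move, adding a multiple of $q(a,b)$ to the second row, makes $c=qp$. Since $a\equiv1\pmod{qA}$ and $pA+qA=A$, we now have
\[
a^M\equiv1\pmod{bA},\qquad a^{M'}\equiv1\pmod{cA}.
\]
Choose positive integers $i,j$ with $iM-jM'=e/2$. Lemma~\ref{power}, applied to $g$ and to its transpose, gives
\[
|g^e|\le|g^{2iM}|+|g^{2jM'}|\le40 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $\pi:\Gamma\to U(k)$ be a $\delta$-representation with $\delta\le1/(50n^2e)$, and take $q=k!$. The group $H$ of upper unitriangular matrices in $SL(3,A)$ is nilpotent. By Theorem~\ref{kazhdan}, $\pi|_H$ is within $2\delta$ of a unitary representation $\rho$.

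We apply the usual determinant argument for Heisenberg groups. The space $\mathbb C^k$ is the sum of the joint eigenspaces of the central subgroup $E_{13}(A)$, and these are $\rho(H)$-invariant. On such a space, of dimension $j\le k$, the operator
\[
\rho(E_{13}(t))=[\rho(E_{12}(t)),\rho(E_{23}(1))]
\]
is a scalar of determinant $1$, hence a $j$-th root of unity. Thus $\rho(E_{13}(qt))=I$ for every $t\in A$.

By \eqref{conj} it follows that $\ell\le4\delta$ on $X$. Proposition~\ref{exponent} and \eqref{prod} then give
\[
\ell(g^e)\le5\delta\,|g^e|\le10n^2e\delta\qquad\text{for all }g\in\Gamma_n(q).
\]
The normal subgroup $\Lambda=\Gamma_n(q)$ has finite index by (a), so Lemma~\ref{gap} with $C=10n^2$ proves the first assertion. The second follows because $F^{fd}_\Gamma\le2$.
\end{proof}

\begin{remark}
As noted in \cite{BOT}, a linear estimate is the best possible. For $\delta\le\sqrt3$, change the trivial character by $\delta/2$ at one element other than $1$. The result is a $\delta$-representation. Every non-trivial character is at distance at least $\sqrt3$ from the trivial one, so $F_\Gamma^{fd}(\delta)\ge\delta/2$.
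\end{remark}

\end{document}
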